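\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
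\setlist[itemize]{topsep=4pt,itemsep=3pt}
\setlist[enumerate]{topsep=4pt,itemsep=4pt}
\title{A Short Proof of Exact Recovery\\ for Stable Sum-of-Radii Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ravichandran and Reyzin: for
every fixed $\gamma>1$, the optimum of a $\gamma$-stable instance of
Minimum Sum-of-Radii clustering can be found in deterministic
polynomial time. The proof uses no random partitions, derandomization,
or tree decompositions, and it relies on no outside theorem. For
$1<\gamma<2$ it also lowers the running time from
$n^{O((\gamma-1)^{-5})}$ to $n^{O((\gamma-1)^{-2})}$.

The new structural step is a swap argument. Once the largest cluster
and a constant number of integers have been guessed, a threshold test
retains every cluster that remains to be found, and every ball it
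retains meets such a cluster. The retained balls therefore form
connected blocks that are doubling at large scales. We solve a block
by keeping a list of cheapest partial solutions whose reach doubles in
each round.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Minimum Sum-of-Radii (MSR) clustering divides a finite metric space
into $k$ clusters whose radii have the least possible sum. The problem
is NP-hard~\cite{Gibson10}, but any constant amount of Bilu--Linial
stability makes it tractable~\cite{RR26}. This sets it apart from
Minimum Sum-of-Diameters and $k$-center, which need stability $2$
unless $\mathrm{NP}=\mathrm{RP}$~\cite{BalcanHW16,GaoReyzin25}.

Formally, an instance is a metric space $(P,d)$ with $n$ points and an
integer $1\le k\le n$. A feasible solution is a partition $\cQ$ of $P$
into exactly $k$ nonempty clusters, evaluated by
\[
 r_d(C)=\min_{c\in C}\max_{x\in C}d(c,x),\qquad
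 \cost_d(\cQ)=\sum_{C\in\cQ}r_d(C).
\]
Without a subscript, $r$ and $\cost$ refer to $d$. Any symmetric
function $d'$ with $d\le d'\le\gamma d$, metric or not, is a
\emph{$\gamma$-perturbation}. Following Bilu and
Linial~\cite{BiluLinial12}, we call the instance
\emph{$\gamma$-stable} when one partition $\OPT$ is the unique optimum
for all $\gamma$-perturbations.

Ravichandran and Reyzin~\cite[Theorem~1.1]{RR26} proved the following
theorem with exponent $O((\gamma-1)^{-5})$, and asked about reducing
it to $O((\gamma-1)^{-3})$.

\begin{theorem}
\label{thm:main}
Fix $\gamma>1$. There is a deterministic polynomial-time algorithm
that outputs a partition into exactly $k$ nonempty clusters on every
MSR instance, and outputs the optimum whenever the instance is
$\gamma$-stable. If $1<\gamma\le2$, it takes time
\[
 n^{O((\gamma-1)^{-2})}.
\]
\end{theorem}

Write $\eps=\gamma-1$, and set aside an optimal cluster of largest
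radius $R$. The merge-and-split exchange of~\cite{RR26} shows that the
other clusters are more than $\delta=\eps^2R/2$ apart. Each is thus a
union of \emph{atoms}, the single-linkage components at distance
$\delta$. It remains to find the \emph{compound} clusters, those with
two or more atoms. This is a packing problem. Fusing the atoms of a
ball changes the cost by some \emph{weight} and lowers the number of
clusters by some \emph{gain}, and we want disjoint balls of prescribed
total gain and least total weight.

Now round the weights to multiples of $\delta$. Suppose a ball misses
every compound cluster, but has the same rounded weight as one of them
and at least as much gain. Swapping the two would improve the optimum
under a suitable perturbation, so this cannot happen. We may therefore
guess the least gain of a compound cluster at each rounded weight and
discard all balls of smaller gain. Every surviving ball meets a
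compound cluster.

A connected block of surviving balls then has compound clusters all
along every path. On the other hand, a ball of radius $s$ has room for
only $O(s/\delta)$ of them. Comparing these counts shows that, within
a block, a large ball is covered by $O(\eps^{-2})$ balls of one third
its radius. We can afford to try every way of combining that many
partial solutions. In outline,
\[
 \begin{gathered}\text{merge-and-split}\\\text{exchange}\end{gathered}
 \ \Longrightarrow\
 \begin{gathered}\text{packing}\\\text{problem}\end{gathered}
 \ \overset{\text{swap}}{\Longrightarrow}\
 \begin{gathered}\text{doubling}\\\text{blocks}\end{gathered}
 \ \Longrightarrow\
 \begin{gathered}\text{recovery by}\\\text{merging lists}\end{gathered}.
\]
Table~\ref{tab:comparison} shows what each step replaces. As
in~\cite{RR26}, the constants in the exponent are far too large for
practical use.

\begin{table}[htbp]
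\centering
\small
\caption{The two proofs of exact recovery.}
\label{tab:comparison}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.27\linewidth}@{}}
\toprule
Task & Ravichandran and Reyzin & This paper\\
\midrule
Divide the instance & Two search branches; a random partition,
derandomized by minwise hashing & A threshold test
(Lemma~\ref{lem:swap})\\
Describe one part & Density bounds for small and large clusters; the
theorem that linear growth bounds treewidth & Counting and averaging
(Lemmas~\ref{lem:cover} and~\ref{lem:region})\\
Solve one part & Treewidth approximation; a dynamic program with
coverage constraints & One list update, repeated
(Proposition~\ref{prop:local})\\
\bottomrule
\end{tabularx}
\end{table}

Section~\ref{sec:previous-work} reviews earlier work.
Section~\ref{sec:structure} derives the structure of stable instances,
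and Section~\ref{sec:algorithm} turns it into an algorithm; these two
sections contain the entire proof. Section~\ref{sec:open-questions}
lists open questions.

\section{Previous work}
\label{sec:previous-work}

Gibson et al.~\cite{Gibson10} solved MSR exactly in time
$n^{O(\log n\log\Delta)}$ on metrics of aspect ratio $\Delta$, and
Banerjee et al.~\cite{Banerjee24} improved this to
$n^{O(\log n\log\log n+\log\Delta)}$. Two ideas that we use come from
this line of work: the optimal clusters inside a ball have small total
radius, and consequently a ball of typical radius cuts few of them.

For stable instances, Gao and Reyzin~\cite{GaoReyzin25} settled the
case $\gamma\ge2$ by single-linkage, and Lemma~\ref{lem:separation} is
their separation bound. The closest work is that of Ravichandran and
Reyzin~\cite{RR26}, which to our knowledge contains the only earlier
proof for $\gamma<2$. It invokes the linear-growth theorem of Campbell
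et al.~\cite{Campbell23}, Korhonen's treewidth
algorithm~\cite{Korhonen21}, and Indyk's hash families~\cite{Indyk01}.
We need none of these, but we start from the same exchange.
Lemma~\ref{lem:merge} is the merge-and-split inequality
of~\cite[Lemmas~3.5 and~3.6]{RR26} with a single split and the same
perturbation, and Corollary~\ref{cor:basic}(i) builds on their
Corollary~3.7. Recovering small clusters as components, restricting
the optimum to aligned sets, and counting clusters along a path are
also ideas from that paper (Lemmas~3.8, 3.4, and~A.1). We reprove
everything we use. Our additions are the packing formulation, the swap
argument, and the list procedure.

For general instances, Grandoni, Gupta, and Yadav~\cite{GrandoniGY26}
recently found a randomized polynomial-time approximation scheme. They
too discard candidate balls so that a packing argument applies; their
test is a linear program for the Lagrangian relaxation. Ours is closer
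to the classical knapsack device of rounding one attribute of the
items and keeping the best items in each class~\cite{Lawler79}. Feng
et al.~\cite{Feng26} then obtained a deterministic
$(1+\zeta)$-approximation in time $n^{O(\log(1/\zeta))}$.

An approximation guarantee does not by itself identify a stable
optimum. For example, take $m$ pairs of points at distance $1$ and one
pair at distance $2\gamma$, with the pairs very far apart and $k=m+2$.
This instance is $\gamma$-stable, yet its two smallest solution values
are $m$ and $m-1+2\gamma$. It may be possible to adapt the dynamic
program of Feng et al.\ to exact recovery. We do not take that route,
since its deterministic partitions are built from expander walks and
hitting sets.

\section{Structural consequences of stability}
\label{sec:structure}

\paragraph{Computational model.}
As in~\cite{RR26}, arithmetic operations and comparisons take unit
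time. Section~\ref{sec:guarantee} also treats bit complexity.

\paragraph{Notation.}
Stability for one factor implies stability for every smaller factor,
so we assume $1<\gamma\le2$. We also assume $k<n$, since there is only
one feasible partition when $k=n$. A \emph{ball} is a set
$B(x,s)=\{y\in P:d(x,y)\le s\}$ with $x\in P$ and $s\ge0$; there are
at most $n^2$ distinct balls. A \emph{center} of $C$ is a point of $C$
attaining $r(C)$. The graph $G_s[S]$ has vertex set $S$ and an edge
for each pair at distance at most $s$. The least distance between two
sets is denoted by $\dist$.

Throughout this section the instance is $\gamma$-stable with optimum
$\OPT$, and $C_*\in\OPT$ is a cluster of largest radius. Put
\[
 R=r(C_*)>0,\qquad \OPT'=\OPT\setminus\{C_*\},\qquad
 \delta=\frac{\eps^2R}{2},\qquad
 K=\left\lceil\frac{144R}{\delta}\right\rceil
  =\left\lceil\frac{288}{\eps^2}\right\rceil.
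\]

\subsection{Separation and merging}

The first lemma lets a competing partition have fewer than $k$ parts.

\begin{lemma}
\label{lem:fewer}
If $d'$ is a $\gamma$-perturbation and $\cQ\ne\OPT$ is a partition of
$P$ into at most $k$ nonempty parts, then
$\cost_{d'}(\cQ)>\cost_{d'}(\OPT)$.
\end{lemma}

\begin{proof}
For $|\cQ|=k$ this is stability. Otherwise fix a $d'$-center in each
part, and turn $k-|\cQ|$ of the other $n-|\cQ|$ points into
singletons. This gives $k$ parts without raising the cost. Since
$0<k-|\cQ|<n-|\cQ|$, at least two different partitions arise in this
way. Apply stability to one that is not $\OPT$.
\end{proof}

\begin{lemma}[Separation~\cite{GaoReyzin25}]
\label{lem:separation}
If $c$ is a center of $C\in\OPT$ and $p\notin C$, then
$d(c,p)>\gamma r(C)$. Hence $C=B(c,r(C))$, and $d(x,p)>\eps r(C)$ for
all $x\in C$.
\end{lemma}

\begin{proof}
Multiply by $\gamma$ all distances inside clusters of $\OPT$, and no
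others. Suppose that $d(c,p)\le\gamma r(C)$, and let $z$ be a center
of the cluster $D$ containing $p$. If $p\ne z$, move $p$ from $D$ to
$C$; the centers $c$ and $z$ show that neither perturbed radius grows.
If $p=z$, merge $D$ into $C$; the center $c$ gives the union perturbed
radius at most $\gamma r(C)+r(D)$. In both cases the perturbed cost
does not rise, contrary to Lemma~\ref{lem:fewer}. The last assertion
follows from $d(x,p)\ge d(c,p)-r(C)$.
\end{proof}

\begin{lemma}[Merge and split~\cite{RR26}]
\label{lem:merge}
If $A$ is the union of distinct clusters $D_1,\ldots,D_m\in\OPT'$ with
$m\ge2$, then
\[
 r(A)>r(D_1)+\cdots+r(D_m)+\eps R.
\]
\end{lemma}

\begin{proof}
Call two points of $C_*$ \emph{partners} if their distance is at least
$R$. Every point of $C_*$ has a partner. Let $c$ be a center of $C_*$
with the fewest partners, and let $p$ be one of its partners. Obtain
$d'$ by multiplying all distances inside $C_*$ by $\gamma$, except the
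distances $d(c,x)$ with $x\ne p$.

We claim that each $v\in C_*$ has a partner whose distance from $v$
was multiplied. For $v\in\{c,p\}$, use the pair $\{c,p\}$. Any other
$v$ can fail only if $c$ is its sole partner. In that case $d(v,c)=R$,
so $v$ is a center with one partner, while $c$ has both $p$ and $v$.
This contradicts the choice of $c$.

Thus $r_{d'}(C_*)=\gamma R$, whereas
$r_{d'}(C_*\setminus\{p\})\le R$. Make $p$ a singleton and merge the
$D_i$. The resulting partition has at most $k$ parts, so
Lemma~\ref{lem:fewer} gives $R+r(A)>\gamma R+\sum_i r(D_i)$.
\end{proof}

\begin{corollary}
\label{cor:basic}
The clusters of $\OPT'$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Any two of them are at distance greater than $\delta$.
\item Those contained in a ball $B(x,s)$ have total radius at most $2s$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $D,E\in\OPT'$ be distinct and $t=\dist(D,E)$. Measuring
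from a center of $D$ gives $r(D\cup E)\le r(D)+t+2r(E)$, so
$t+r(E)>\eps R$ by Lemma~\ref{lem:merge}. Also $t>\eps r(E)$ by
Lemma~\ref{lem:separation}. Therefore
$2t\ge\eps t+t>\eps(t+r(E))>\eps^2R$.

For (ii), suppose there is at least one such cluster, and let $A$ be
their union. Their total radius is at most $r(A)$, trivially for one
cluster and by Lemma~\ref{lem:merge} for more. Finally,
$r(A)\le\diam(A)\le2s$.
\end{proof}

\subsection{Atoms and the swap argument}
\label{sec:atoms}

An \emph{atom} is a connected component of
$G_\delta[P\setminus C_*]$. By Corollary~\ref{cor:basic}(i), each
cluster of $\OPT'$ is a union of atoms. Call it \emph{compound} if it
has at least two, and let $\cC$ be the family of compound clusters. A
compound cluster has radius greater than $\delta$, because it has a
point outside the atom of its center.

A \emph{candidate} is a ball $B(c,s)$ with $s\le R$ that is a union of
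at least two atoms. Candidates have diameter at most $2R$, and every
compound cluster is a candidate by Lemma~\ref{lem:separation}. A
candidate $A$ with atoms $T_1,\ldots,T_m$ has \emph{weight} and
\emph{gain}
\[
 w(A)=r(A)-\sum_{i=1}^m r(T_i)\le R,\qquad g(A)=m-1.
\]
Weights may be negative. A \emph{packing} is a family $\cF$ of
pairwise disjoint candidates. Its weight and gain are the sums over
its members, so $0\le g(\cF)<n$. Let $\Pi(\cF)$ be the partition of
$P$ consisting of $C_*$, the members of $\cF$, and the atoms they do
not cover. Distinct packings give distinct partitions,
$\Pi(\cC)=\OPT$, and
\begin{equation}
\label{eq:packing}
 |\Pi(\cF)|=|\Pi(\varnothing)|-g(\cF),\qquad
 \cost(\Pi(\cF))=\cost(\Pi(\varnothing))+w(\cF).
\end{equation}
For $W\subseteq P$, write $\cF[W]=\{A\in\cF:A\subseteq W\}$. Call $W$
\emph{aligned} if every compound cluster is contained in $W$ or
disjoint from $W$.

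\begin{lemma}
\label{lem:aligned}
If $W$ is aligned, then $\cC[W]$ is the unique lightest packing among
those with gain $g(\cC[W])$ and all members inside $W$.
\end{lemma}

\begin{proof}
Let $\cF$ be another such packing. Then
$(\cC\setminus\cC[W])\cup\cF$ is a packing of gain $g(\cC)$ that
differs from $\cC$. By~\eqref{eq:packing}, its partition has $k$
parts. It therefore costs more than $\OPT$, which means
$w(\cF)>w(\cC[W])$.
\end{proof}

We now discard candidates. The \emph{level} of a candidate $A$ is
\[
 \ell(A)=\max\{0,\lceil w(A)/\delta\rceil\}
 \in\{0,1,\ldots,\lceil2/\eps^2\rceil\}.
\]
Let the \emph{threshold} $\theta_\ell$ be the least gain of a compound
cluster of level $\ell$, or $n$ if there is none. A candidate $A$ is
\emph{retained} if $g(A)\ge\theta_{\ell(A)}$. In particular, all
compound clusters are retained.

\begin{lemma}[Swap]
\label{lem:swap}
Every retained candidate meets a compound cluster.
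\end{lemma}

\begin{proof}
Suppose that $A$ is retained and meets no compound cluster. Its atoms
are then clusters of $\OPT'$, so $w(A)>\eps R$ by
Lemma~\ref{lem:merge}. Since $A$ is retained, some $C\in\cC$ of the
same level has $g(C)\le g(A)$. This level is positive, so
$w(C)>w(A)-\delta$ and
\[
 \gamma w(C)>w(A)+\eps w(A)-\gamma\delta
 >w(A)+\eps^2R-2\delta=w(A).
\]
Multiply the distances inside $C$ by $\gamma$. Starting from $\OPT$,
break $C$ into its atoms and merge the atoms of $A$. The number of
parts changes by $g(C)-g(A)\le0$, and the perturbed cost changes by
$w(A)-\gamma w(C)<0$. This contradicts Lemma~\ref{lem:fewer}.
\end{proof}

\subsection{Blocks and local density}
\label{sec:blocks}

Let $V$ be the union of the retained candidates. A \emph{block} is a
connected component of $G_R[V]$. Each retained candidate is a ball of
radius at most $R$ and so lies in one block. Hence blocks are aligned.
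By Lemma~\ref{lem:swap},
\begin{equation}
\label{eq:near}
 B(z,4R)\text{ contains a compound cluster for every }z\in V.
\end{equation}

\begin{lemma}[Covering]
\label{lem:cover}
Let $U$ be a block, let $x\in U$, and let $s=18hR$ for an integer
$h\ge1$. Then $U\cap B(x,3s)$ is covered by at most $K$ balls $B(y,s)$
with $y\in U$.
\end{lemma}

\begin{proof}
Take a maximal set $Y\subseteq U\cap B(x,3s)$ with pairwise distances
greater than $s$. The balls $B(y,s)$, $y\in Y$, form a cover, so it
suffices to show $|Y|\le K$. We may assume $|Y|\ge2$.

Fix $y\in Y$ and a path in $G_R[U]$ from $y$ to another point of $Y$.
The distance from $y$ grows by at most $R$ per step and ends above
$s$. For each $i=1,\ldots,h$, the path therefore has a point $z$ with
$(9i-5)R<d(y,z)\le(9i-4)R$. By~\eqref{eq:near}, the annulus
\[
 \{v\in P:9(i-1)R<d(y,v)\le9iR\}
\]
contains a compound cluster. Thus $B(y,s/2)$ contains $h$ distinct
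compound clusters, each of radius greater than $\delta$. The balls
$B(y,s/2)$, $y\in Y$, are disjoint and lie in $B(x,4s)$.
Corollary~\ref{cor:basic}(ii) now gives $|Y|h\delta\le8s=144hR$.
\end{proof}

A \emph{region} is a union of $17$ balls, not necessarily distinct.
There are at most $n^{34}$ regions.

\begin{lemma}[Aligned regions]
\label{lem:region}
For every $x\in P$ and $s\ge2R$, there is an aligned region
$W\supseteq B(x,2s)$ such that every member of $\cC[W]$ meets
$B(x,3s)$.
\end{lemma}

\begin{proof}
Say that a radius $\beta$ \emph{cuts} $C\in\cC$ if $B(x,\beta)$
contains some but not all of $C$. The radii that cut $C$ form an
interval of length at most $\diam(C)\le2r(C)$. A radius in $[2s,3s]$
can cut only clusters inside $B(x,4s)$, and their intervals have total
length at most $16s$ by Corollary~\ref{cor:basic}(ii). So some
$\beta\in[2s,3s]$ cuts at most $16$ compound clusters. Let $W$ be the
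union of $B(x,\beta)$ and these clusters, each of which is a ball. A
compound cluster that meets $B(x,\beta)$ lies inside $W$, and every
other one is disjoint from $W$.
\end{proof}

\section{A deterministic algorithm for recovery}
\label{sec:algorithm}

\paragraph{Outline of the proof of Theorem~\ref{thm:main}.}
Three steps remain.
\begin{itemize}
\item \textbf{Guessing.} We try all choices of $C_*$ and of the
thresholds, which together determine the blocks.
\item \textbf{Local recovery.} For each block $U$ we compute a short
list of packings that includes $\cC[U]$
(Proposition~\ref{prop:local}).
\item \textbf{Combining blocks.} A knapsack recurrence picks one
packing from each list, and Lemma~\ref{lem:aligned} identifies the
result as $\cC$.
\end{itemize}

\subsection{The search}

A \emph{guess} consists of a ball with at least two points, to serve
as $C_*$, and a value $\theta_\ell\in\{1,\ldots,n\}$ for each level.
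The definitions of $R$, $\delta$, atoms, candidates, packings, $\Pi$,
and blocks make sense for any guess on any instance. These objects can
be computed or evaluated in polynomial time, and
\eqref{eq:packing} still holds. On a stable instance, the
\emph{correct} guess is the cluster $C_*$ with the thresholds of
Section~\ref{sec:atoms}. It is among the guesses by
Lemma~\ref{lem:separation}.

Algorithm~\ref{alg:recovery} calls a routine $\texttt{SolveBlock}(U)$,
defined below, that returns a list of packings whose members lie
inside $U$.

\begin{algorithm}[H]
\caption{Deterministic recovery of a stable optimum}
\label{alg:recovery}
\small
\begin{tabularx}{\linewidth}{@{}r@{\quad}>{\raggedright\arraybackslash}X@{}}
1 & Record an arbitrary partition into $k$ nonempty parts. If $k=n$, return it.\\
2 & For every guess, perform steps 3 and 4.\\
3 & Compute the blocks $U_1,\ldots,U_m$ and call $\texttt{SolveBlock}$ on each.\\
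4 & Pick one packing from each list so that their union $\cF$ has gain $|\Pi(\varnothing)|-k$ and, subject to this, least weight. If such a choice exists, record $\Pi(\cF)$.\\
5 & Return the cheapest recorded partition.\\
\end{tabularx}
\end{algorithm}

The union in step 4 is a packing because blocks are disjoint; it is
empty if $m=0$. To carry out this step, let $D_t(j)$ be the least
weight of a choice from the first $t$ lists with total gain $j$. Then
$D_0(0)=0$, all other $D_0(j)$ are $+\infty$, and
\begin{equation}
\label{eq:combine}
 D_t(j)=\min_{\cF\in\texttt{SolveBlock}(U_t)}
 \bigl(D_{t-1}(j-g(\cF))+w(\cF)\bigr).
\end{equation}
Only entries with $0\le j<n$ can be finite. Backtracking gives the
minimizing choice.

\subsection{Local recovery}

The routine $\texttt{SolveBlock}(U)$ starts from the list $\cL_0$
consisting of the empty packing and the packings $\{A\}$ for all
candidates $A\subseteq U$. For $i=1,\ldots,n$, it builds $\cL_i$ in
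two steps.
\begin{itemize}
\item \textbf{Merge.} Form all unions of $K$ entries of $\cL_{i-1}$,
allowing repetition. Let $\cM_i$ be the set of those unions that are
packings.
\item \textbf{Select.} For each region $W$ and each $0\le j<n$,
consider the packings of gain $j$ in $\{\cF[W]:\cF\in\cM_i\}$. If
there are any, put one of least weight into $\cL_i$.
\end{itemize}
Ties are broken in a fixed order. The routine returns $\cL_n$.

\begin{proposition}
\label{prop:local}
For every instance and guess, $\texttt{SolveBlock}(U)$ takes
$n^{O(K)}$ time and returns at most $n^{35}$ packings, all with
members inside $U$. If the instance is stable and the guess is
correct, one of them is $\cC[U]$.
\end{proposition}

\begin{proof}
Only candidates inside $U$ ever occur. We have $|\cL_0|\le n^2+1$, and
each later list has at most one entry per pair $(W,j)$. So every list
has at most $n^{35}$ entries, and each round forms at most $n^{35K}$
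unions. This proves the first assertion.

Now let the instance be stable and the guess correct, and put
$s_i=9\cdot2^iR$. Say that a packing \emph{captures} a set $S$ if it
is a subfamily of $\cC[U]$ that includes every member of $\cC[U]$
meeting $S$. We show by induction on $i\ge1$ that
\[
 \text{for every $x\in U$, some entry of $\cL_i$ captures $B(x,2s_i)$.}
\]

Fix $x\in U$. We first find $\cF\in\cM_i$ that captures $B(x,3s_i)$.
For $i=1$, the compound clusters meeting this ball lie in $B(x,4s_1)$.
By Corollary~\ref{cor:basic}(ii) there are at most
$8s_1/\delta=144R/\delta\le K$ of them, so those inside $U$ form a
packing in $\cM_1$. For $i>1$, Lemma~\ref{lem:cover} covers
$U\cap B(x,3s_i)$ by at most $K$ balls of radius $s_i=2s_{i-1}$
centered in $U$. By induction each is captured by an entry of
$\cL_{i-1}$. The union $\cF$ of these entries is a subfamily of
$\cC[U]$, hence a packing, and it captures $B(x,3s_i)$.

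Let $W$ be the region given by Lemma~\ref{lem:region} for $x$ and
$s_i$. Every compound cluster inside $W$ meets $B(x,3s_i)$, so
$\cF[W]=\cC[U\cap W]$. The set $U\cap W$ is aligned, and all packings
considered for $W$ have their members inside it. By
Lemma~\ref{lem:aligned}, $\cC[U\cap W]$ is strictly lighter than every
other such packing of the same gain, so it is selected. It captures
$B(x,2s_i)$ because $W$ is aligned and contains this ball. This
completes the induction.

Since $G_R[U]$ is connected, $\diam(U)\le nR\le2s_n$. Some entry of
$\cL_n$ therefore captures $U$, and that entry is $\cC[U]$.
\end{proof}

\subsection{Correctness and running time}
\label{sec:guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:recovery}, with $\gamma$ replaced by $2$ if
$\gamma>2$. Step 1 settles the case $k=n$, so let $k<n$.
By~\eqref{eq:packing}, every recorded partition has exactly $k$
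nonempty parts. The output is thus feasible on every input.

There are at most $n^2\cdot n^{\lceil2/\eps^2\rceil+1}$ guesses. Each
requires at most $n$ calls to $\texttt{SolveBlock}$, taking
$n^{O(K)}$ time each, and polynomial time for~\eqref{eq:combine}. The
total is $n^{O(\eps^{-2})}$ on every input.

Suppose that the instance is stable, and consider the correct guess.
Every compound cluster lies in a block, so $\cC$ is the union of the
packings $\cC[U_t]$. By Proposition~\ref{prop:local}, this union is
available in step 4, and by~\eqref{eq:packing} it has the required
gain. Lemma~\ref{lem:aligned} with $W=P$ shows that it is the one
chosen. Hence $\Pi(\cC)=\OPT$ is recorded. As the unique optimum, it
is returned.
\end{proof}

\paragraph{Bit complexity.}
For rational distances, use in place of $\gamma$ a fixed rational
parameter in $[1+\eps/2,\,1+\eps]$. A $\gamma$-stable instance is
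stable for this parameter too, and the exponent changes by a constant
factor. Apart from counters, the algorithm handles only signed sums of
$O(n)$ input distances and the multiples $\ell\delta$ that define
levels. The bit cost is therefore polynomial in the input length.

\section{Open questions}
\label{sec:open-questions}

The exponent $O(\eps^{-2})$ arises twice, from the number of levels
and from $K$, and both are proportional to $R/\delta$. Can it be
lowered to $O(\log(2/\eps))$, in line with the approximation scheme of
Feng et al.~\cite{Feng26}, by a comparably short argument? We also
leave open two questions from~\cite{RR26}: whether time
$f(\eps)\,n^{O(1)}$ is possible, and whether stability under metric
perturbations alone suffices. The perturbations in
Lemmas~\ref{lem:separation}, \ref{lem:merge}, and~\ref{lem:swap} may
all violate the triangle inequality.

\section*{AI methodology}

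The argument and the text were produced by Claude, an AI model,
building on the work credited in Section~\ref{sec:previous-work}. The
proofs have not been refereed or formally verified.

\end{document}
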